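\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}

\title{The Convexity of Efficient Weights in Pairwise Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairwise comparison matrices whose set of efficient weight vectors is convex. With six or more alternatives, convexity holds if and only if the matrix becomes consistent after revising at most one comparison. With four alternatives, and again with five, there is exactly one further one-parameter family, up to relabeling and rescaling. The same list characterizes closure under geometric means. For incomplete matrices, we give a necessary and sufficient condition in terms of products along paths. It implies that convexity holds for all judgments exactly when the graph of comparisons is a cactus, and for a positive-measure set of judgments exactly when that graph is outerplanar.
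\end{abstract}

\noindent\emph{JEL} classification numbers: C44, D71, D81.

\section{Introduction}

When can efficient priorities be averaged without losing efficiency? A decision maker who compares alternatives two at a time will seldom report ratios that fit a single vector of weights. Many vectors are then defensible, and it is natural to compromise between them. This paper identifies the judgments for which every such compromise is safe.

We work in the setting of the Analytic Hierarchy Process (Saaty, 1977). The entry $a_{ij}$ of a matrix $A$ states how many times alternative $i$ is preferred to alternative $j$. A positive vector $w$ approximates this judgment by $w_i/w_j$. It is \emph{efficient} if no other vector fits every judgment at least as well and some judgment better. The efficient set $\Eff(A)$ is known to be convex for some matrices and non-convex for others. The problem is to tell which are which.

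Our tool is the \emph{floor graph}. A direct judgment $a_{ij}$ is a floor if no chain of comparisons from $i$ to $j$ implies a smaller ratio. We show that $\Eff(A)$ is convex exactly when the floors form a strongly connected digraph. We then exploit a restriction that floors impose on one another: if a cycle follows one floor and runs against another, the judgments along it multiply to one. In a complete matrix these equations leave so little freedom that all solutions can be listed.

\heading{Ranking four projects: motivating example.}
Two analysts accept the judgments
\[
A=\begin{pmatrix}1&1&2&4\\ 1&1&1&1\\ 1/2&1&1&1\\ 1/4&1&1&1\end{pmatrix}.
\]
The first proposes $w=(4,1,2,1)$ and the second proposes $w'=(2,2,2,2)$. Each vector reproduces a set of judgments that links all four projects, so each is efficient. Their average is $(3,\tfrac32,2,\tfrac32)$. It overstates project 3 against every other project. Lowering the third weight to $\tfrac32$ makes all three comparisons of that project exact and affects no other comparison. The average is therefore inefficient. The geometric mean $(2\sqrt2,\sqrt2,2,\sqrt2)$ fails for the same reason.

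\heading{The characterization.}
Theorem~\ref{th:main} shows that this failure has very few exceptions. The efficient set of a complete matrix is convex only if the matrix is within one comparison of consistency, or is a relabeled and rescaled member of one of two circulant families, of orders four and five. For every other matrix, some average of efficient vectors misjudges a single alternative in the same direction against all the rest (Proposition~\ref{pr:witness}).

\heading{Related literature.}
Blanquero, Carrizosa, and Conde (2006) introduced this notion of efficiency. They characterized it by the strong connectivity of a digraph, and showed that $\Eff(A)$ is connected but need not contain the Perron vector of $A$. Da Cruz, Fernandes, and Furtado (2021) described $\Eff(A)$ by linear inequalities when one comparison of a consistent matrix is perturbed. Convexity in that case is due to them.

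The closest work is that of Furtado and Johnson. They showed that $\Eff(A)$ need not be closed under geometric means (2023a), constructed it inductively while noting that its geometry was unknown (2023b), and expressed it as a union of convex sets indexed by Hamiltonian cycles (2023c). The last paper closes by pointing to convexity as a matter still to be understood. Furtado and Johnson (2026) describe the set as usually not convex. For four alternatives, Furtado and Johnson (2023b) compute the whole set, and Sz\'adoczki and Boz\'oki (2024) represent it as a union of three possibly degenerate tetrahedra. Our family of order four is a degenerate case of that picture. To our knowledge, the family of order five, the completeness of the list, and the convexity results for incomplete matrices are new.

A reciprocal matrix is a gain graph in the sense of Zaslavsky (1989), and our rescalings are his switchings. We also use the standard principle that a convex union of cells of a hyperplane arrangement is cut out by half-spaces of the arrangement (see Bj\"orner et al., 1999, Chapter 4, on convex sets of regions). We prove the version that we need.

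\heading{The structure of the paper.}
Section~\ref{s:prelim} sets up the model and defines floors. Section~\ref{s:main} gives the criterion for convexity and the classification. Section~\ref{s:non} describes how convexity fails. Section~\ref{s:ext} treats incomplete comparisons and other ways of averaging. Longer proofs are in the appendix.

\section{Preliminaries}\label{s:prelim}

Let $N=\{1,\dots,n\}$, with $n\ge3$, be the set of alternatives. The compared pairs are the edges of a connected simple graph $\Gamma$ on $N$. A \emph{comparison matrix} $A$ on $\Gamma$ assigns to each edge $\{i,j\}$ positive numbers $a_{ij}$ and $a_{ji}=1/a_{ij}$. It is \emph{complete} if $\Gamma$ is the complete graph.

Paths and cycles never repeat a vertex, and cycles have at least three vertices. For a path or cycle $P$ with a direction of travel, $a(P)$ is the product of the entries along it. The matrix is \emph{consistent} if every cycle has product one.

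A \emph{rescaling} replaces $a_{ij}$ by $d_ia_{ij}/d_j$ for a positive vector $d$. A consistent matrix can be rescaled so that all its entries are one. Two matrices are \emph{equivalent} if one is obtained from the other by rescaling and relabeling.

\subsection{Efficient vectors}

\begin{definition}
A positive vector $w$ is \emph{efficient} if there is no positive vector $v$ such that
\[
|a_{ij}-v_i/v_j|\le|a_{ij}-w_i/w_j|
\]
for every compared ordered pair $(i,j)$, with at least one strict inequality. The set of efficient vectors is $\Eff(A)$.
\end{definition}

Let $G(w)$ be the digraph that has the arc $(i,j)$ whenever $i$ and $j$ are compared and $w_i\ge a_{ij}w_j$. The next lemma is the criterion of Blanquero et al.\ (2006). We include its short proof to cover incomplete matrices.

\begin{lemma}\label{l:bcc}
A vector $w$ is efficient if and only if $G(w)$ is strongly connected.
\end{lemma}

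\begin{proof}
Suppose that no arc leaves a nonempty proper subset $S$ of $N$. Multiply the weights in $S$ by a factor slightly above one. This improves every comparison across the cut and changes no other, so $w$ is inefficient. Conversely, let $v$ fit every judgment at least as well as $w$. Along an arc $(i,j)$ we have $v_i/v_j\le w_i/w_j$, that is, $v_i/w_i\le v_j/w_j$. If $G(w)$ is strongly connected, then $v$ is proportional to $w$ and improves nothing.
\end{proof}

Two consequences will be used repeatedly. First, $\Eff(A)$ is closed in the positive orthant, because arcs are defined by weak inequalities. Second, every spanning tree of $\Gamma$ determines, up to scale, a \emph{tree vector} that satisfies $w_i=a_{ij}w_j$ on its edges, and every tree vector is efficient.

\subsection{Floors and cycles}

\begin{definition}
A compared ordered pair $(i,j)$ is a \emph{floor} if $a_{ij}\le a(P)$ for every path $P$ from $i$ to $j$. The \emph{floor graph} is the digraph on $N$ whose arcs are the floors.
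\end{definition}

Rescaling does not change the floors. The first part of the following lemma explains the name, and the second drives the classification.

\begin{lemma}\label{l:floor}
\emph{(i)} A compared pair $(i,j)$ is a floor if and only if $w_i\ge a_{ij}w_j$ for every efficient $w$.

\emph{(ii)} A cycle that traverses a floor forward has product at most one. If it also traverses a floor backward, its product equals one.
\end{lemma}

\begin{proof}
(i) If $w$ is efficient, $G(w)$ contains a path $P$ from $i$ to $j$, and $w_i/w_j\ge a(P)$. For a floor, this is at least $a_{ij}$. Conversely, any path $P$ from $i$ to $j$ extends to a spanning tree, whose tree vector is efficient and has $w_i/w_j=a(P)$.

(ii) A cycle that traverses $(i,j)$ has product $a_{ij}/a(P)$ for some path $P$ from $i$ to $j$. This gives the first claim. For the second, apply the first to the cycle and to its reverse.
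\end{proof}

In the introductory example, the floors are $(1,2)$, $(2,4)$, and $(4,1)$. None of them involves project 3.

\section{Anchoring conditions and main result}\label{s:main}

\subsection{Local and global anchoring}

\begin{definition}
A comparison matrix satisfies \emph{local anchoring} \textbf{[LOC]} if every alternative has a floor leaving it and a floor entering it. It satisfies \emph{global anchoring} \textbf{[GLO]} if its floor graph is strongly connected.
\end{definition}

Clearly, \textbf{[GLO]} implies \textbf{[LOC]}. We say that $\Eff(A)$ is \emph{closed under geometric means} if it contains $(\sqrt{w_iw_i'})_{i\in N}$ whenever it contains $w$ and $w'$. The next result holds on every graph of comparisons. (See Appendix~\ref{a:criterion} for the proof.)

\begin{proposition}\label{pr:criterion}
The set $\Eff(A)$ is convex if and only if it is closed under geometric means, and both hold if and only if $A$ satisfies \emph{\textbf{[GLO]}}. In that case,
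\begin{equation}\label{eq:cone}
\Eff(A)=\{w>0:\ w_i\ge a_{ij}w_j\text{ for every floor }(i,j)\}.
\end{equation}
\end{proposition}

\subsection{Main characterization: complete matrices}

Condition \textbf{[GLO]} refers to all paths in the graph, and there may be exponentially many. For complete matrices we can solve it explicitly.

Let $S_n(x)$ be the complete matrix with $a_{12}=x$, $a_{21}=1/x$, and all other entries equal to one. A matrix is equivalent to some $S_n(x)$ exactly when revising at most one comparison makes it consistent. Define also
\[
C_4(x)=\begin{pmatrix}1&x^{-1}&1&x\\ x&1&x^{-1}&1\\ 1&x&1&x^{-1}\\ x^{-1}&1&x&1\end{pmatrix},\qquad
C_5(x)=\begin{pmatrix}1&x^{-2}&x&x^{-1}&x^{2}\\ x^{2}&1&x^{-2}&x&x^{-1}\\ x^{-1}&x^{2}&1&x^{-2}&x\\ x&x^{-1}&x^{2}&1&x^{-2}\\ x^{-2}&x&x^{-1}&x^{2}&1\end{pmatrix}.
\]

\begin{theorem}[Main characterization]\label{th:main}
For a complete comparison matrix $A$, the following are equivalent.
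\begin{enumerate}
\item[\emph{(i)}] $\Eff(A)$ is convex.
\item[\emph{(ii)}] $\Eff(A)$ is closed under geometric means.
\item[\emph{(iii)}] $A$ satisfies \emph{\textbf{[LOC]}}.
\item[\emph{(iv)}] $A$ is equivalent to $S_n(x)$ for some $x\ge1$, or to $C_4(x)$ or $C_5(x)$ for some $x>1$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{a:main}, also identifies the efficient sets of the two exceptions. With indices read cyclically,
\begin{align*}
\Eff(C_4(x))&=\{w>0:\ w_{i+1}\le xw_i\text{ for all }i\},\\
\Eff(C_5(x))&=\{w>0:\ w_{i+1}\le x^2w_i\text{ for all }i\}.
\end{align*}
Neither exception is equivalent to a matrix $S_n(x)$. The latter has at most $n-2$ inconsistent triangles, whereas $C_4(x)$ has four and $C_5(x)$ has five.

The theorem gives a test that uses $O(n^2)$ arithmetic operations. A matrix is equivalent to some $S_n(x)$ exactly when, for at least one $r\in\{1,2,3\}$, at most one triangle through $r$ is inconsistent. For necessity, take $r$ outside the perturbed pair. For sufficiency, rescale row $r$ to ones. The two exceptions have bounded order and can be checked directly.

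\section{Non-convexity of the efficient set}\label{s:non}

By Lemma~\ref{l:bcc}, an inefficient vector misjudges some group of alternatives relative to the others. Because Theorem~\ref{th:main} involves only local anchoring, a group of size one always suffices to expose non-convexity. The construction below uses the mechanism in Section 5 of Furtado and Johnson (2023b), where averaging fails when the comparison that bounds one weight changes from vector to vector.

\begin{proposition}\label{pr:witness}
Let $A$ be a complete matrix outside the list in Theorem~\ref{th:main}(iv). There are an alternative $p$ and $n-1$ tree vectors with the following property. Every arithmetic or geometric mean $w$ of these vectors, with positive coefficients, satisfies either $w_p<a_{pj}w_j$ for all $j\ne p$, or $w_p>a_{pj}w_j$ for all $j\ne p$.
\end{proposition}

\begin{proof}
Condition \textbf{[LOC]} fails at some $p$. Suppose first that no floor leaves $p$, and fix $j\ne p$. Choose a path $P$ from $p$ to $j$ with $a(P)<a_{pj}$, and let $k$ be its second vertex. Extend $P-p$ to a spanning tree of $N\setminus\{p\}$, with tree vector $w^j$. Then $a_{pk}w^j_k=a(P)w^j_j<a_{pj}w^j_j$. Set
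\[
w^j_p=\min_{l\ne p}a_{pl}w^j_l.
\]
The result is a tree vector on $N$. It satisfies $w^j_p\le a_{pl}w^j_l$ for every $l\neq p$, strictly for $l=j$. In a mean of all the vectors $w^j$, every one of these inequalities is strict. If no floor enters $p$, reverse the inequalities and use the maximum.
\end{proof}

In logarithmic coordinates, each labeled family in Theorem~\ref{th:main} lies in a linear subspace of dimension $n$: there are $n-1$ rescaling parameters and the parameter $x$. Complete matrices form a space of dimension $n(n-1)/2$. This yields the following.

\begin{corollary}
For every $n\ge4$, the complete matrices with a convex efficient set form a nowhere dense set of Lebesgue measure zero.
\end{corollary}

\section{Extensions and applications}\label{s:ext}

\subsection{Incomplete comparisons}

When some comparisons are missing, local anchoring no longer suffices.

\begin{example}
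Let $\Gamma$ consist of two triangles $1,2,3$ and $1',2',3'$, together with the edges $\{i,i'\}$. Put $a_{i,i+1}=a_{i',(i+1)'}=\tfrac12$, cyclically, and $a_{ii'}=1$. A path from $1$ to $2$ has product $2^{-s}$, where $s\equiv1\pmod3$ is its net number of forward steps in the triangles. An indirect path has at most five steps, of which the first and last are not forward steps. Hence $s\le1$. By symmetry, all six forward arcs are floors, so \textbf{[LOC]} holds. However, the path $1,2,3,3',1'$ has product $\tfrac18<a_{11'}$. By symmetry, no floor joins the two triangles, and $\Eff(A)$ is not convex.
\end{example}

The rigidity of Theorem~\ref{th:main} nevertheless extends to all well-connected designs. Recall that a graph is $k$-connected if it has more than $k$ vertices and stays connected after deleting any set of fewer than $k$ vertices. (See Appendix~\ref{a:connected} for the proof.)

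\begin{theorem}\label{th:connected}
Let $\Gamma$ be $9$-connected and let $A$ be inconsistent. Then $\Eff(A)$ is convex if and only if $A$ becomes consistent after revising a single comparison $\{i,p\}$, where both $i$ and $p$ are compared with every other alternative.
\end{theorem}

An analyst often chooses which comparisons to request before seeing the answers. Our last theorem identifies the designs that guarantee convexity, and those that allow it to survive small changes in the answers. A connected graph is a \emph{cactus} if each edge lies on at most one cycle. It is \emph{outerplanar} if it has a plane drawing with all vertices on the outer face. (See Appendix~\ref{a:design} for the proof.)

\begin{theorem}\label{th:design}
Fix a connected graph $\Gamma$.
\begin{enumerate}
\item[\emph{(i)}] $\Eff(A)$ is convex for every $A$ on $\Gamma$ if and only if $\Gamma$ is a cactus.
\item[\emph{(ii)}] If $\Gamma$ is outerplanar, the matrices on $\Gamma$ with a convex efficient set contain a nonempty open set. Otherwise, they have Lebesgue measure zero.
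\end{enumerate}
\end{theorem}

\subsection{Aggregating priorities}

Groups commonly combine their members' priorities by an arithmetic or a geometric mean (Forman and Peniwati, 1998). As far as preserving efficiency is concerned, no other power mean does better.

\begin{corollary}
Fix a real $r\ne0$. The set $\Eff(A)$ is closed under the entrywise mean $\bigl((w^r+v^r)/2\bigr)^{1/r}$ if and only if $A$ satisfies \emph{\textbf{[GLO]}}.
\end{corollary}

\begin{proof}
Let $B=(a_{ij}^r)$. Passing from $(A,w)$ to $(B,w^r)$ preserves both $G(w)$ and the floor graph if $r>0$, and reverses both if $r<0$. Thus $w\mapsto w^r$ maps $\Eff(A)$ onto $\Eff(B)$. The stated closure says that the closed set $\Eff(B)$ contains its midpoints, and so is convex. Now apply Proposition~\ref{pr:criterion} to $B$.
\end{proof}

\subsection{The eigenvector method}

The columns of a complete matrix are tree vectors, and its Perron vector is a positive combination of them. As Furtado and Johnson (2023b) observe, convexity therefore guarantees that the eigenvector method returns efficient weights. Theorem~\ref{th:main} marks the limit of this argument. For $n\ge6$, it applies only to matrices within one comparison of consistency, for which \'Abele-Nagy and Boz\'oki (2016) had already proved efficiency.

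\section{Conclusion}

The efficient set is convex exactly when the judgments that bound all efficient vectors link every alternative to every other. For complete matrices, cycle products reduce this requirement to three explicit families, only one of which exists beyond five alternatives.

For incomplete matrices, Proposition~\ref{pr:criterion} gives an exact criterion, and Theorems~\ref{th:connected} and~\ref{th:design} draw its consequences for the choice of design. We do not provide a polynomial-time test on arbitrary graphs, and we have not optimized the connectivity bound in Theorem~\ref{th:connected}.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\'Abele-Nagy, K. and S. Boz\'oki (2016): ``Efficiency analysis of simple perturbed pairwise comparison matrices,'' \emph{Fundamenta Informaticae}, 144, 279--289.

Bj\"orner, A., M. Las Vergnas, B. Sturmfels, N. White, and G. Ziegler (1999): \emph{Oriented Matroids}, 2nd ed., Cambridge University Press.

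Blanquero, R., E. Carrizosa, and E. Conde (2006): ``Inferring efficient weights from pairwise comparison matrices,'' \emph{Mathematical Methods of Operations Research}, 64, 271--284.

da Cruz, H. F., R. Fernandes, and S. Furtado (2021): ``Efficient vectors for simple perturbed consistent matrices,'' \emph{International Journal of Approximate Reasoning}, 139, 54--68.

Forman, E. and K. Peniwati (1998): ``Aggregating individual judgments and priorities with the analytic hierarchy process,'' \emph{European Journal of Operational Research}, 108, 165--169.

Furtado, S. and C. R. Johnson (2023a): ``Efficient vectors in priority setting methodology,'' arXiv:2305.04886.

Furtado, S. and C. R. Johnson (2023b): ``The complete set of efficient vectors for a reciprocal matrix,'' arXiv:2305.05307.

Furtado, S. and C. R. Johnson (2023c): ``Cycle products and efficient vectors in reciprocal matrices,'' arXiv:2312.10481.

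Furtado, S. and C. R. Johnson (2026): ``Rank reversals in efficient vectors for pairwise comparisons,'' arXiv:2611.13958.

Jung, H. A. (1970): ``Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen,'' \emph{Mathematische Annalen}, 187, 95--103.

Saaty, T. L. (1977): ``A scaling method for priorities in hierarchical structures,'' \emph{Journal of Mathematical Psychology}, 15, 234--281.

Sz\'adoczki, Z. and S. Boz\'oki (2024): ``Geometric interpretation of efficient weight vectors,'' \emph{Knowledge-Based Systems}, 303, 112403.

Zaslavsky, T. (1989): ``Biased graphs. I. Bias, balance, and gains,'' \emph{Journal of Combinatorial Theory, Series B}, 47, 32--52.

\endgroup

\appendix
\section{Proofs}

Write $c_{ij}=\log a_{ij}$, and call $c(P)=\log a(P)$ the \emph{length} of $P$. Lengths may be negative, and reversing $P$ changes the sign.

\subsection{Proof of Proposition~\ref{pr:criterion}}\label{a:criterion}

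\begin{lemma}\label{l:cells}
Let $U\subseteq\mathbb R^n$ be open and convex, and let $\ell_1,\dots,\ell_m$ be affine functions. Let $K\subseteq U$ be nonempty, convex, and closed in $U$. Suppose that the signs of $\ell_1,\dots,\ell_m$ at a point of $U$ determine whether it belongs to $K$. If $z\in U$ satisfies each of the inequalities $\ell_r\ge0$ and $\ell_r\le0$ that holds throughout $K$, then $z\in K$.
\end{lemma}

\begin{proof}
Let $L$ be the common zero set of those $\ell_r$ that vanish on $K$, with $L=\mathbb R^n$ if there are none. Then $L$ contains $K$ and $z$. The zero set in $L$ of each remaining function is either empty or a hyperplane of $L$, which we call a \emph{wall}. The convex set $K$ lies in no single wall, so it has a point on no wall. All signs are constant near that point in $L$. Hence $K$ contains a nonempty open subset $O$ of $L$ that avoids the walls.

Suppose that $z\notin K$, so that $\dim L\ge1$. For any two distinct walls, their intersection and $z$ span a proper affine subspace of $L$. Choose $w\in O$ outside all these subspaces. Then no point of the segment $[w,z)$ lies on two walls.

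Let $x$ be the last point of $K$ on $[w,z]$. It lies on a wall, since otherwise the signs would be constant near $x$ in $L$. It therefore lies on exactly one wall $T$, and $w$ and $z$ are strictly on opposite sides of $T$. By the hypothesis on $z$, some $y\in K$ lies strictly on the same side as $z$. For small $\varepsilon>0$, the points $x+\varepsilon(y-x)$ and $x+\varepsilon(z-x)$ have the same signs. The first is in $K$ by convexity, so the second is too. This contradicts the choice of $x$.
\end{proof}

\heading{Part 1: Sufficiency.}
By Lemma~\ref{l:floor}(i), $\Eff(A)$ is contained in the right-hand side of \eqref{eq:cone}. Conversely, if $w$ belongs to that side, then $G(w)$ contains the floor graph. Under \textbf{[GLO]}, $w$ is therefore efficient. The inequalities in \eqref{eq:cone} are preserved by arithmetic and geometric means.

\heading{Part 2: Necessity.}
If $\Eff(A)$ is convex, apply Lemma~\ref{l:cells} in the positive orthant, with the functions $w_i-a_{ij}w_j$. If $\Eff(A)$ is closed under geometric means, its image under $u=\log w$ is closed and contains its midpoints, and so is convex. Then apply the lemma in $\mathbb R^n$, with the functions $u_i-u_j-c_{ij}$. In both cases, Lemma~\ref{l:bcc} shows that signs determine membership, and Lemma~\ref{l:floor}(i) shows that the inequalities valid throughout the set are those of the floors. Thus \eqref{eq:cone} holds.

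Suppose that no floor leaves a nonempty proper subset $S$ of $N$. Take an efficient vector and multiply its coordinates in $S$ by a small $t>0$. The new vector $z$ still satisfies all floor inequalities, so it is efficient. But for $t$ small enough, no arc of $G(z)$ leaves $S$. This contradiction proves \textbf{[GLO]}. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{a:main}

We state the next two lemmas generally enough to serve Theorem~\ref{th:connected} as well.

\begin{lemma}\label{l:two}
Let $\Gamma$ be $2$-connected or a single edge, and let $j\ne k$. If all paths from $j$ to $k$ have the same length, then $A$ is consistent.
\end{lemma}

\begin{proof}
Let $D$ be a cycle. By Menger's theorem, there are two disjoint paths, possibly trivial, from $j$ and $k$ to $D$, each meeting $D$ only at its last vertex. Joining them along either side of $D$ gives two paths from $j$ to $k$. Their lengths differ by $\pm c(D)$, so $c(D)=0$.
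\end{proof}

\begin{lemma}\label{l:fork}
Let $\Gamma$ be complete or $7$-connected. Suppose that $A$ is inconsistent and satisfies \emph{\textbf{[LOC]}}, and that two floors leave the same alternative $i$. Then $A$ becomes consistent after revising one comparison $\{i,p\}$, and both $i$ and $p$ are adjacent to every other vertex.
\end{lemma}

\begin{proof}
Let $(i,j)$ and $(i,k)$ be the two floors. A path $P$ from $j$ to $k$ in $\Gamma-i$ closes through $i$ into a cycle that traverses $(i,j)$ forward and $(i,k)$ backward. By Lemma~\ref{l:floor}(ii), $c(P)=c_{ik}-c_{ij}$. By Lemma~\ref{l:two}, $A$ is consistent on $\Gamma-i$.

Rescale so that $c$ vanishes on $\Gamma-i$ and the numbers $t_l=c_{il}$, over the neighbors $l$ of $i$, have minimum zero. Since $\Gamma-i$ is connected, every floor $(i,l)$ has $t_l=0$. In particular, $t_j=t_k=0$. Since $A$ is inconsistent, $t_p>0$ for some neighbor $p$. We claim that
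\begin{equation}\label{eq:claim}
\text{if $t_q>0$ and $(m,l)$ is a floor with $m,l\ne i$, then $l=q$.}
\end{equation}
Suppose that $l\ne q$, and choose $z\in\{j,k\}\setminus\{m\}$. The sets $\{m,q\}$ and $\{z,l\}$ are disjoint. There are disjoint paths in $\Gamma-i$ from $m$ to $q$ and from $z$ to $l$. In a complete graph, take single edges or trivial paths. Otherwise $\Gamma-i$ is $6$-connected. If one of the paths is trivial, connectivity suffices. If neither is, use the theorem of Jung (1970): in a $6$-connected graph, any two disjoint pairs of vertices can be joined by disjoint paths. Linking the two paths by $q,i,z$ gives a path from $m$ to $l$ of length $-t_q<0=c_{ml}$. This proves \eqref{eq:claim}.

Some floor enters $p$, and it is not $(i,p)$. By \eqref{eq:claim}, $p$ is therefore the only neighbor with $t_p>0$. Revising $\{i,p\}$ makes $A$ consistent.

Finally, let $m\notin\{i,p\}$. By \eqref{eq:claim}, a floor entering $m$ must come from $i$, and a floor leaving $m$ must go to $i$ or $p$. It cannot go to $i$, because a path from $m$ to $i$ whose last step is $(p,i)$ has length $-t_p<0=c_{mi}$. By \textbf{[LOC]}, $m$ is adjacent to both $i$ and $p$.
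\end{proof}

By Proposition~\ref{pr:criterion}, (i) and (ii) are each equivalent to \textbf{[GLO]}, which implies (iii). It remains to show that (iii) implies (iv), and that (iv) implies \textbf{[GLO]}.

\heading{Part 1: Necessity of the list.}
Assume \textbf{[LOC]}. A consistent matrix is equivalent to $S_n(1)$, and every matrix of order three is equivalent to some $S_3(x)$. So let $A$ be inconsistent and $n\ge4$. By Lemma~\ref{l:fork}, we may assume that exactly one floor $(i,\sigma i)$ leaves each $i$. Since a floor enters each vertex, $\sigma$ is a permutation. It has no fixed point. It also has no cycle of length two: if both $(i,j)$ and $(j,i)$ were floors, all paths from $i$ to $j$ would have length $c_{ij}$, and Lemma~\ref{l:two} would make $A$ consistent.

Call $i$ and $k$ \emph{apart} if $k\notin\{i,\sigma i,\sigma^{-1}i\}$. In that case $i,\sigma i,k,\sigma k$ are distinct. Let $P$ be any path from $\sigma i$ to $\sigma k$ that avoids $i$ and $k$. Consider the cycle that goes from $i$ to $\sigma i$, follows $P$, and returns through $k$. It traverses $(i,\sigma i)$ forward and $(k,\sigma k)$ backward, so
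\begin{equation}\label{eq:apart}
c(P)=c_{ik}+c_{k,\sigma k}-c_{i,\sigma i}.
\end{equation}
By Lemma~\ref{l:two}, \emph{$A$ is consistent on $N\setminus\{i,k\}$ whenever $i$ and $k$ are apart.}

\emph{Case I: $n\ge6$.} A triangle $T$ has length zero if its complement contains two vertices that are apart. The complement has at least three vertices, so this fails only if it is a cycle of $\sigma$ of length three. Then $n=6$, and $T$ is the other cycle of $\sigma$. In that event, take $v\notin T$. The three triangles formed by $v$ and an edge of $T$ are not cycles of $\sigma$, so they have length zero. Suitably oriented, their lengths sum to that of $T$. Thus every triangle has length zero, and $A$ is consistent, a contradiction.

\emph{Case II: $n\in\{4,5\}$.} Here $\sigma$ is a single cycle. Relabel so that $\sigma i=i+1$ modulo $n$, and rescale so that every $c_{i,i+1}$ equals the same number $-\theta$. Lemma~\ref{l:floor}(ii) gives $\theta\ge0$. Taking $P$ to be a single edge in \eqref{eq:apart} shows that $d=c_{i,i+2}$ does not depend on $i$.

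If $n=4$, then $d=c_{13}=c_{31}=-d$, so $d=0$. If $n=5$, the vertices $1$ and $3$ are apart, so
\[
0=c_{24}+c_{45}+c_{52}=2d-\theta.
\]
In both cases $\theta>0$, because $A$ is inconsistent. We obtain $C_4(e^\theta)$ and $C_5(e^{\theta/2})$, respectively.

\heading{Part 2: Sufficiency of the list.}
In $S_n(x)$, the only entry that can be below one is $a_{21}$. Hence $(2,1)$ is a floor. A path that starts at $1$ or ends at $2$ cannot use this entry. Hence $(1,k)$ and $(k,2)$ are floors for every $k\ge3$, and \textbf{[GLO]} holds.

In $C_4(x)$, the four indirect paths from $1$ to $2$ have products $x$, $x$, $x^{-1}$, and $x^3$. None is below $a_{12}=x^{-1}$. By symmetry, every $(i,i+1)$ is a floor.

In $C_5(x)$, a step from $i$ to $i+s$ contributes the exponent $-2,1,-1,2$ of $x$ for $s=1,2,3,4$. This exponent is congruent to $-2s$ modulo $5$. Every path from $i$ to $i+1$ therefore has total exponent congruent to $-2$. An indirect path has at most four steps, and its first and last steps have $s\ne1$. Its exponent is thus at least $-6$, and hence at least $-2$. Again, every $(i,i+1)$ is a floor.

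In both exceptions these floors form a Hamiltonian cycle, which gives \textbf{[GLO]}. Their inequalities are necessary for efficiency by Lemma~\ref{l:floor}, and sufficient by Lemma~\ref{l:bcc}. This proves the descriptions that follow the theorem. \qed

\subsection{Proof of Theorem~\ref{th:connected}}\label{a:connected}

Sufficiency follows from the argument just given for $S_n(x)$, which needs only the edges at the two perturbed alternatives to be present.

For necessity, assume \textbf{[GLO]}. If two floors leave the same vertex, Lemma~\ref{l:fork} gives the conclusion. Otherwise, the floors form a directed Hamiltonian cycle $C$, and we derive a contradiction. Call the other edges \emph{chords}. Two chords \emph{cross} if their four ends are distinct and alternate along $C$. Write $C[p,q]$ for the directed segment from $p$ to $q$, and put $\Theta=-c(C)$.

\heading{Step 1: The lengths of the chords.}
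Every chord $\{p,r\}$ is crossed, since otherwise its ends would separate $\Gamma$. Let $\{q,s\}$ cross it, with $p,q,r,s$ in cyclic order. Lemma~\ref{l:floor}(ii) gives
\[
c(C[p,q])+c_{qs}-c(C[r,s])+c_{rp}=0,\qquad
c(C[q,r])+c_{rp}-c(C[s,p])+c_{sq}=0.
\]
Adding the two equations yields
\begin{equation}\label{eq:chord}
c_{pr}=c(C[p,r])+\Theta/2.
\end{equation}
If $\Theta=0$, rescaling the lengths on $C$ to zero would make all lengths zero. As $A$ is inconsistent, $\Theta\ne0$.

\heading{Step 2: Two chords crossed by a common chord either cross or share an end.}
Otherwise, the three chords are $\{v_1,v_5\}$, $\{v_2,v_4\}$, and $\{v_3,v_6\}$, for distinct vertices $v_1,\dots,v_6$ in cyclic order. Follow $C$ from $v_3$ to $v_4$, step to $v_2$, and go backward along $C$ to $v_1$. Then step to $v_5$, follow $C$ to $v_6$, and return to $v_3$. By \eqref{eq:chord}, this cycle has length $-\Theta/2$. It traverses floors in both directions, contradicting Lemma~\ref{l:floor}(ii).

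\heading{Step 3: Any two chords cross or share an end.}
Each vertex meets at least seven chords. The middle one among seven chords at a vertex has at least four vertices strictly on each side. It is crossed by four pairwise disjoint chords. Otherwise, by K\H onig's theorem, at most three vertices would meet all chords that cross it, and together with its two ends they would separate $\Gamma$. By Step 2, we obtain a set $\mathcal Y$ of five pairwise crossing chords.

Let $\mathcal X$ be the set of chords that cross some member of $\mathcal Y$. It contains $\mathcal Y$ and is connected under the crossing relation. By Step 2, a member of $\mathcal X$ crosses every member of $\mathcal Y$ with which it shares no end, and so crosses at least three of them. Any two members of $\mathcal X$ are therefore crossed by a common chord, so they cross or share an end. It remains to show that $\mathcal X$ contains every chord.

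Suppose that a chord $e$ crosses some $e'\in\mathcal X$. Among the members of $\mathcal Y$ crossed by $e'$, one shares no end with $e$. By Step 2, it crosses $e$, so $e\in\mathcal X$. Thus a chord outside $\mathcal X$ crosses no member of $\mathcal X$. By connectedness, all of $\mathcal X$ then lies weakly on one side of that chord.

If such a chord exists, some vertex $v$ on its other side is not an end of any member of $\mathcal X$. Let $g$ and $g'$ be the nearest ends of members of $\mathcal X$ before and after $v$ on $C$. Since $\{g,g'\}$ does not separate $\Gamma$, some chord joins an interior vertex of $C[g,g']$ to a vertex outside that segment. This chord is not in $\mathcal X$, yet $g$ and $g'$ lie strictly on opposite sides of it. This contradicts the preceding paragraph.

\heading{Step 4: The contradiction.}
Take chords $\{v,r_1\}$, $\{v,r_2\}$, and $\{v,r_3\}$, with $v,r_1,r_2,r_3$ in cyclic order. Take also a chord $\{r_2,s\}$ with $s\ne v$. If $s$ lies in $C[v,r_2]$, this chord neither crosses $\{v,r_3\}$ nor shares an end with it. Otherwise, the same is true of $\{v,r_1\}$. Both cases contradict Step 3. \qed

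\subsection{Proof of Theorem~\ref{th:design}}\label{a:design}

A block of $\Gamma$ is a bridge or a maximal $2$-connected subgraph. A path between two vertices of a block stays in that block. Hence \textbf{[GLO]} holds if and only if it holds in every block, and it always holds in a bridge. We use two standard facts. A connected graph is a cactus exactly when each block is a bridge or a cycle. It is outerplanar exactly when each $2$-connected block has a Hamiltonian cycle with no crossing chords.

Call $A$ \emph{generic} if no cycle has length zero. In logarithmic coordinates, the non-generic matrices lie in finitely many hyperplanes.

\begin{lemma}\label{l:generic}
If $A$ is generic and satisfies \emph{\textbf{[GLO]}}, the floors in each $2$-connected block $B$ form a directed Hamiltonian cycle of $B$ with no crossing chords.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:floor}(ii), no cycle traverses floors in both directions. Two floors $(i,j)$ and $(i,k)$ in $B$, joined by a path from $j$ to $k$ in $B-i$, would give such a cycle. So exactly one floor of $B$ leaves each vertex of $B$. By strong connectivity, these floors form a Hamiltonian cycle $C$. Suppose that chords $\{p,r\}$ and $\{q,s\}$ cross, with $p,q,r,s$ in cyclic order. Together with $C[p,q]$ and the reverse of $C[r,s]$, they again form a cycle that traverses floors in both directions.
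\end{proof}

\heading{Part (ii).}
If $\Gamma$ is not outerplanar, Lemma~\ref{l:generic} and Proposition~\ref{pr:criterion} show that no generic matrix has a convex efficient set.

Now let $\Gamma$ be outerplanar. Number the vertices of each $2$-connected block $1,\dots,m$ along a Hamiltonian cycle with no crossing chords. On its edges, put $c_{ij}=(j-i)^2$ for $i<j$. When the vertices are placed on a circle in this order, every cycle of the block is a simple inscribed polygon. It therefore visits its vertices $i_1<\dots<i_k$ in increasing or in decreasing cyclic order. A cycle that traverses $(i,i+1)$ or $(m,1)$ is of the increasing kind, and its length is
\[
\sum_{r=1}^{k-1}(i_{r+1}-i_r)^2-(i_k-i_1)^2<0.
\]
These finitely many strict inequalities persist in a neighborhood of $A$. Throughout that neighborhood, the arcs of each of the Hamiltonian cycles are floors, so \textbf{[GLO]} holds.

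\heading{Part (i).}
In a cactus, orient each cycle so that its length is at most zero. All its arcs are then floors, and \textbf{[GLO]} holds.

Conversely, suppose that every matrix on $\Gamma$ has a convex efficient set, but some block $B$ is neither a bridge nor a cycle. By Lemma~\ref{l:generic}, $B$ has a Hamiltonian cycle with no crossing chords. Let $\{p,r\}$ be one of its chords. Deleting $p$ and $r$ disconnects $B$, so this edge lies on no Hamiltonian cycle of $B$.

Choose a generic matrix in which $c_{pr}$ exceeds the sum of the absolute lengths of all other edges. By Lemma~\ref{l:generic}, its floors in $B$ form a Hamiltonian cycle $C$, of which $\{p,r\}$ must be a chord. The segment $C[r,p]$, followed by the step $(p,r)$, is a cycle of positive length that traverses a floor forward. This contradicts Lemma~\ref{l:floor}(ii). \qed

\end{document}
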